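\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wirtq}{\overline{\partial}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}

\title{Approximation rates for complex-valued neural networks\\ with rough activation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

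\begin{document}
\maketitle

\begin{abstract}
Shallow complex-valued neural networks (CVNNs) with $m$ neurons are known to approximate
$C^k$-functions of $n$ complex variables with uniform error $\mathcal O(m^{-k/(2n)})$ if the
activation function is infinitely differentiable and non-polyharmonic on some open set.
We study how much of this smoothness is needed.
Our main result gives the same error bound, without logarithmic factors, for all $k<n(s+1)$,
as soon as the activation function is non-polyharmonic on an open set on which it has
H\"older regularity $s>0$ or $L^2$-Sobolev regularity $s>1$.
In particular, for $k\le n$ any H\"older exponent suffices.
In the $L^2$-scale, the threshold $n(s+1)$ is sharp for every integer $s\ge2$.
Finally, we show that continuity alone gives no rate at all: there are continuous
non-polyharmonic activation functions for which the error in approximating the single function
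$z\mapsto z_1$ tends to zero arbitrarily slowly.
\end{abstract}

\section{Introduction}

The approximation theory of shallow complex-valued neural networks (CVNNs) rests on two results.
The first is qualitative: networks with a continuous activation function $\phi:\CC\to\CC$ are
universal precisely if $\phi$ is not polyharmonic \cite{V}.
The second is quantitative and is due to Geuchen and Voigtlaender \cite[Theorem~3.2]{GV}.
If $\phi$ is \emph{smooth} and non-polyharmonic on some open set, then networks with $m$ neurons
approximate $C^k$-functions on the cube $\Omega_n:=[-1,1]^n+i[-1,1]^n$ with uniform error
$\mathcal O(m^{-k/(2n)})$.
For this class of activation functions the exponent cannot be raised \cite[Theorem~4.3]{GV}.

Many activation functions satisfy the first hypothesis but not the second.
Examples are the split ReLU, polyharmonic splines such as $|z|^2\ln|z|$, and all continuous
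nowhere differentiable functions.
The method of \cite{GV} does not apply to them, because the number of derivatives of $\phi$ that
it uses tends to infinity with $m$.
It is natural to ask whether the rate $m^{-k/(2n)}$ nevertheless holds, at least for small $k$,
whenever the networks are universal.

The present paper shows that the answer is positive under a very weak regularity assumption and
negative without one.
Suppose that $\phi$ is non-polyharmonic on an open set and has $s$ derivatives there, either in
the H\"older sense with $s>0$ or in the $L^2$-sense with $s>1$.
Theorem~\ref{thm:main} states that the rate $m^{-k/(2n)}$ then holds for all
\[
  k<n(s+1).
\]
The error bound of \cite{GV} corresponds to $s=\infty$.
The admissible range of $k$ grows with the dimension. For instance, an activation function with
H\"older exponent $0.01$ attains the rate of a smooth one for all $k\le n$.

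We complement this by two lower bounds, both valid for unrestricted weights.
Theorem~\ref{thm:sharp} shows that for integers $s\ge2$ the $L^2$-version of the result fails when
$k>n(s+1)$.
Theorem~\ref{thm:slow} shows that a merely continuous, non-polyharmonic activation function can
approximate a linear function arbitrarily slowly.
Table~\ref{tab:overview} collects the bounds.
In contrast to \cite{GV}, the first layer of our networks depends on the target function; see
Section~\ref{sec:limit}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
 & Activation function & Target functions & Error\\ \hline
\cite[Theorem 3.2]{GV} & any smooth & $C^k$, all $k$ & $\mathcal O(m^{-k/(2n)})$\\ \hline
Theorem~\ref{thm:main} & any of regularity $s$ & $C^k$, $k<n(s+1)$ & $\mathcal O(m^{-k/(2n)})$\\ \hline
Theorem~\ref{thm:sharp} & $\overline z^{\,s}/z$, of $L^2$-regularity $s$ & one polynomial & $\Omega(m^{-(s+1)/2})$\\ \hline
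Theorem~\ref{thm:slow} & some continuous & $z\mapsto z_1$ & arbitrarily slow decay
\end{tabular}
\caption{Known and new bounds for networks with $m$ neurons and $n$ complex inputs.
All activation functions are non-polyharmonic on the set where the stated regularity holds.}
\label{tab:overview}
\end{table}

\subsection{Related Work}

\textbf{Real-valued neural networks.}
The model for \cite{GV} is Mhaskar's theorem \cite{Mh} for smooth non-polynomial activation
functions.
Rates for general non-smooth activation functions have been obtained under structural assumptions
or for other target classes.
Mhaskar and Micchelli \cite{MM} start from periodic activation functions.
Siegel and Xu \cite{SX} treat decaying or bounded ones, for targets satisfying a Fourier moment
condition.
Li and Zhang \cite{LZ} consider mixed Sobolev spaces and assume a Fourier-block property of the
activation function.
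Uniform rates for powers of the ReLU are proved in \cite{YZ,Si}.

Several of our tools come from this literature.
The decomposition of a function into few ridge functions with square-summable norms, which are
then approximated separately, goes back to Petrushev \cite{Pe}, who worked in $L^2$.
The use of partial colorings to obtain uniform bounds without logarithms follows
Matou\v sek \cite{Ma} and Siegel \cite{Si}; in particular, the device of recoloring only the
lightest atoms of a measure is taken from there.
We use the partial coloring lemma of Lovett and Meka \cite{LM}.
Our choice of a scale at which to magnify $\phi$ is a variant of the P\'olya peaks of value
distribution theory \cite{DS}.

Arbitrarily slow convergence is known for a given activation function and suitably chosen
continuous targets \cite{ALRV}.
In Theorem~\ref{thm:slow} the target is fixed and linear, and the activation function is chosen.
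The proof also applies to real networks.
It therefore contradicts the bound stated in \cite[Theorem~3.2]{Ch} for all continuous
non-polynomial activation functions.
That bound is deduced from the assertion that a fixed number of neurons approximates a polynomial
arbitrarily well, which already fails for the ReLU and $x^2$.

\textbf{Complex-valued neural networks.}
The closest earlier result is \cite{GV}.
Deep networks with the modReLU are studied in \cite{CLMPV}.
For $n\ge2$, Geuchen, Salanevich, Schavemaker and Voigtlaender \cite{GSSV} show that the best rate
attainable by \emph{some} activation function is $m^{-k/(2n-2)}$.
We are concerned with the rate that is guaranteed for \emph{every} activation function of a given
regularity. We know of no earlier result of this kind for CVNNs that does not assume smoothness
on an open set.

\section{Preliminaries}\label{sec:prelim}

\textbf{Shallow complex-valued neural networks.}
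For $\phi:\CC\to\CC$, let $\Sigma^\phi_{n,m}$ be the set of functions
\[
  \CC^n\ni z\mapsto\sum_{j=1}^m\sigma_j\,\phi(\rho_j^Tz+\eta_j),
  \qquad \rho_j\in\CC^n,\quad \sigma_j,\eta_j\in\CC .
\]

\textbf{Approximation.}
The error of best approximation of $f:\Omega_n\to\CC$ is
\[
  E_m(f):=\inf_{g\in\Sigma^\phi_{n,m}}\ \sup_{z\in\Omega_n}|f(z)-g(z)| .
\]
It satisfies $E_{m+m'}(f+f')\le E_m(f)+E_{m'}(f')$.
Derivatives are taken with respect to the real variables.
For non-integer $k>0$, the symbol $C^k(\Omega_n)$ denotes the usual H\"older space.

\textbf{Fourier analysis.}
We put $\GG:=\ZZ+i\ZZ$ and $e_\xi(z):=\exp(i\RE(\overline\xi^Tz))$ for $\xi,z\in\CC^n$.
The Fourier transform is $\widehat g(\xi)=\int g\,e_{-\xi}$, and its support is called the
\emph{spectrum} of $g$. The Fourier multiplier with symbol $q$ is written $q(D)$.
A \emph{trigonometric polynomial} is a finite sum $F=\sum_{\xi\in\GG^n}F_\xi e_\xi$. We set
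$\|F\|_{\ell^2}:=(\sum_\xi|F_\xi|^2)^{1/2}$ and note that
$\|F\|_{\ell^2}\le\|F\|_{L^\infty(\CC^n)}$.
Fix a smooth radial function $\varphi$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$.
The Littlewood--Paley operators are $P_0:=\varphi(D)$ and
$P_l:=\varphi(2^{-l}D)-\varphi(2^{1-l}D)$ for $l\ge1$.

\textbf{Regularity and polyharmonic functions.}
Let $U\subseteq\CC$ be open and non-empty.
We call $\phi$ \emph{polyharmonic} on $U$ if it is smooth on $U$ and $\Delta^l\phi=0$ on $U$ for
some $l\in\NN$.
We call $\phi$ \emph{$(s,p)$-regular} on $U$ if it is continuous on $U$ and
\[
  \sup_{l\ge0}\ 2^{ls}\,\|P_l(\chi\phi)\|_{L^p}<\infty
  \qquad\text{for all }\chi\in C_c^\infty(U).
\]
This says that $\phi$ lies locally in the Besov space $B^s_{p,\infty}$.
Functions in $C^s(U)$ are $(s,\infty)$-regular, and continuous functions in
$H^s_{\mathrm{loc}}(U)$ are $(s,2)$-regular.

\section{Main results}\label{sec:main}

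We first approximate functions whose frequencies lie in one dyadic band.
Such functions form a space of dimension about $L^{2n}$, where $L$ is the frequency.
The following theorem describes how the error decreases once the number of neurons exceeds this
dimension.

\begin{theorem}\label{thm:band}
Let $n\in\NN$, $2\le p\le\infty$ and $s>2/p$. Let $\phi$ be $(s,p)$-regular but not smooth on $U$.
Then for all $0<\beta<(s+1)/2$ and $A>0$ there is a constant $c>0$ with the following property.
If $L\ge1$, $M\in\NN$, and $F$ is a trigonometric polynomial with frequencies in
$\{L/2\le|\xi|\le2L\}$, then
\[
  E_M(F)\le c\,\Big(\big(L^{2n}/M\big)^{\beta}+L^{-A}\Big)\,\|F\|_{L^\infty(\CC^n)} .
\]
\end{theorem}

\begin{proof}[Sketch of proof]
Since $\phi$ is not smooth, we can magnify it at a suitable point and scale and take a finite
difference. This produces a network $\tau$ of bounded size that has unit energy at frequency $L$
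on the unit disc, and whose part at frequency $2^jL$ has size about $2^{-js}$.
We write $F$ as a sum of about $L^{2n-2}$ functions of one complex variable, and each of these as
an integral of shifted, rotated and dilated copies of $\tau$.

The integral is then replaced by a sum of $M\approx4^{j_0}L^{2n}$ terms.
This is enough to reproduce all frequencies up to $2^{j_0}L$ in each of the directions.
The remaining frequencies have size $2^{-j_0s}$, and a partial coloring argument gains a further
factor of about $2^{-j_0}$.
The complete proof is in Appendix~\ref{app:band}.
\end{proof}

Summing over the bands gives the main theorem.

\begin{theorem}\label{thm:main}
Let $n\in\NN$, $2\le p\le\infty$ and $s>2/p$.
Let $\phi:\CC\to\CC$ be $(s,p)$-regular and non-polyharmonic on some non-empty open set.
Then for every $0<k<n(s+1)$ there is a constant $c=c(\phi,n,k)>0$ such that
\[
  E_m(f)\le c\cdot m^{-k/(2n)}\cdot\|f\|_{C^k(\Omega_n)}
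  \qquad\text{for all }m\in\NN\text{ and }f\in C^k(\Omega_n).
\]
For $k\ge n(s+1)$, the same holds with $m^{-\beta}$ in place of $m^{-k/(2n)}$, for every
$\beta<(s+1)/2$ and with $c$ depending also on $\beta$.
\end{theorem}

\begin{proof}[Sketch of proof]
The smooth case is covered by \cite{GV}.
Otherwise, we apply Theorem~\ref{thm:band} to the dyadic pieces of $f$ up to frequency
$m^{1/(2n)}$, and give slightly fewer neurons to each lower band.
The errors form a geometric series if $k<2n\beta$.
See Appendix~\ref{app:main} for the complete proof.
\end{proof}

\begin{remark}
Every activation function that is H\"older continuous and non-polyharmonic on some open set
attains the rate $m^{-k/(2n)}$ for all $k\le n$.
A locally Lipschitz continuous, non-polyharmonic activation function attains it for all $k<2n$.
The split ReLU $\max\{\RE z,0\}+i\max\{\IM z,0\}$ is $(3/2,2)$-regular on $\CC$, so for it the
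theorem gives the range $k<5n/2$.
\end{remark}

\section{Optimality of the regularity assumption}\label{sec:optimality}

We now examine whether the hypotheses of Theorem~\ref{thm:main} can be weakened.
No restriction is placed on the weights or on the way they are selected.
The proofs are given in Appendix~\ref{app:lower}.

\textbf{The range of $k$.}
For $k>n(s+1)$, the rate $m^{-k/(2n)}$ is faster than $m^{-(s+1)/2}$.
The next theorem shows that it can then fail.

\begin{theorem}\label{thm:sharp}
Let $n\in\NN$ and let $s\ge2$ be an integer.
Define $\phi(z):=\overline z^{\,s}/z$ for $z\ne0$ and $\phi(0):=0$.
Then $\phi$ is $(s,2)$-regular, $(s-1,\infty)$-regular and non-polyharmonic on $\CC$.
Moreover, there is $c=c(s)>0$ such that $f(z):=\overline{z_1}^{\,s+1}$ satisfies
\[
  E_m(f)\ge c\cdot m^{-(s+1)/2}\qquad\text{for all }m\in\NN .
\]
\end{theorem}

\begin{proof}[Sketch of proof]
For $n=1$, a network is annihilated by $\wirtq^{\,s+1}$ except at $m$ points.
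Some square of side length about $m^{-1/2}$ contains none of them.
On this square the network cannot follow $f$.
\end{proof}

\begin{corollary}\label{cor:exponent}
Let $n,k,s\in\NN$ with $s\ge2$.
Let $\beta(\phi)$ be the supremum of all $\beta$ for which
$\sup_{\|f\|_{C^k}\le1}E_m(f)=\mathcal O(m^{-\beta})$.
The minimum of $\beta(\phi)$ over all $\phi$ that are $(s,2)$-regular and non-polyharmonic on some
non-empty open set equals
\[
  \min\Big\{\frac k{2n},\ \frac{s+1}2\Big\}.
\]
\end{corollary}

\begin{proof}
The lower estimate for $\beta(\phi)$ is Theorem~\ref{thm:main}.
Theorem~\ref{thm:sharp} provides an example with $\beta(\phi)\le(s+1)/2$.
For the smooth non-polyharmonic function $\phi(z)=(1+e^{-\RE z})^{-1}$, the worst-case error is at
least $c\,(m\ln m)^{-k/(2n)}$ by \cite[Theorem~4.3]{GV}, so that $\beta(\phi)\le k/(2n)$.
\end{proof}

\textbf{Continuous activation functions.}
The threshold $n(s+1)$ tends to $n$ as $s\to0$.
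One might thus expect the rate $m^{-k/(2n)}$, for $k<n$, from every continuous non-polyharmonic
activation function. This is false.

\begin{theorem}\label{thm:slow}
Let $(\eps_m)_{m\in\NN}$ be a sequence of positive numbers tending to zero.
Then there is a bounded, uniformly continuous, non-polyharmonic function $\phi:\CC\to\CC$ such
that, for every $n\in\NN$, the function $f(z):=z_1$ satisfies
\[
  E_m(f)\ge\eps_m\qquad\text{for all sufficiently large }m .
\]
\end{theorem}

\begin{proof}[Sketch of proof]
We take $\phi(z)=\psi(\RE z)$, where $\psi$ is a series of chirps with rapidly growing frequencies
and slowly decaying amplitudes.
On fine scales the phases of different neurons are jointly equidistributed.
Hence there are two very close points at which the fine oscillations of all neurons add up, with
opposite signs.
The difference of the values of the network at such points is bounded below by a slowly decaying
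multiple of its increments over long distances.
This is incompatible with being close to $z_1$.
\end{proof}

\section{Limitations}\label{sec:limit}

Three questions remain open.
\begin{enumerate}
\item For smooth activation functions, \cite{GV} obtains a first layer that does not depend on
      $f$, output weights that are linear in $f$, and a constant that does not depend on $\phi$.
      Theorem~\ref{thm:main} extends the error bound but not these additional properties.
      We do not know whether the first layer can be fixed in our generality.
\item The threshold $n(s+1)$ is shown to be sharp only for $p=2$ and integers $s\ge2$.
      For $p=\infty$ and $s\in\NN$, our results place it between $n(s+1)$ and $n(s+2)$.
\item At $k=n(s+1)$ we obtain every exponent below $k/(2n)$, but not $k/(2n)$ itself.
\end{enumerate}
We also make no claims about the size of the weights or about finding them by training.

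\section{Conclusion}

Shallow CVNNs do not need a smooth activation function to approximate $C^k$-functions at the rate
$m^{-k/(2n)}$.
It suffices that the activation function is non-polyharmonic on an open set on which it has more
than $k/n-1$ derivatives and is H\"older continuous, in the precise sense of
Theorem~\ref{thm:main}.
For integer $L^2$-regularity, the resulting worst-case exponent is exact.
Some quantitative regularity is indispensable, since the universal approximation theorem for
continuous activation functions admits no rate, even for linear targets.

\appendix

\section{Notation and band-limited functions}\label{app:notation}

We write $\jb y:=1+|y|$. The closed disc of radius $\rho$ around $y\in\CC$ is $B_\rho(y)$, and
$B_\rho:=B_\rho(0)$.
The constants hidden in $\lesssim$ may depend on $\phi$, $U$, $n$ and the fixed exponents.
They never depend on $L$, $M$, a radius $R$, a scale index, or the function being approximated.
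A bound containing an exponent $A$ is asserted for every sufficiently large $A$, with a constant
depending on $A$.

For $g:\CC\to\CC$ and $\rho>0$, let
\[
  [g]_\rho(y):=\rho^{-1}\|g\|_{L^2(B_\rho(y))}.
\]
The discs $B_\rho(\rho\nu)$, $\nu\in\GG$, cover $\CC$, and any disc of radius $\rho$ is covered by
a bounded number of nearby ones.
We need three standard estimates.

\begin{lemma}\label{lem:bl}
Let $g$ be a Schwartz function on $\CC$ with spectrum in $B_{2\Lambda}$, and let
$\rho\ge1/\Lambda$.
\begin{enumerate}
\item[(i)] We have $|g(y)|\lesssim\rho\Lambda\sum_{\nu\in\GG}\jb\nu^{-6}[g]_\rho(y+\rho\nu)$ for
      all $y\in\CC$.
\item[(ii)] If $[g]_\rho(y)\le X\jb{y/\rho}^3$ for all $y$, then
      $[\partial^\alpha g]_\rho(y)\lesssim\Lambda^{|\alpha|}X\jb{y/\rho}^3$ for all $y$, with a
      constant depending on the multi-index $\alpha$.
\end{enumerate}
Furthermore, let $G=\int e_\xi\,d\mu(\xi)$ for a finite complex measure $\mu$ on
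$\{\xi\in\CC^d:|\xi|\le\Lambda\}$.
\begin{enumerate}
\item[(iii)] We have
      $|G(z)|\lesssim\sum_{y\in\Lambda^{-1}\GG^d}|G(y)|\,\jb{\Lambda(z-y)}^{-A}$ for all
      $z\in\CC^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g=g*\Lambda^2\kappa(\Lambda\,\cdot)$ for a fixed Schwartz function $\kappa$.
The $L^2$-norm of this kernel on $B_\rho(\rho\nu)$ is $\lesssim\Lambda\jb\nu^{-6}$, so the
Cauchy--Schwarz inequality gives (i).
Differentiating the kernel and applying Minkowski's inequality gives (ii).
If $\widehat\kappa=\varphi$ on $\CC^d$, Poisson summation shows
$e_\xi(z)=\sum_{y\in\Lambda^{-1}\GG^d}e_\xi(y)\kappa(\Lambda(z-y))$ for $|\xi|\le\Lambda$.
Integration against $\mu$ gives (iii).
\end{proof}

\section{Postponed proofs concerning a single frequency band}\label{app:band}

Throughout this appendix, $\phi$, $U$, $p$, $s$ and $\beta$ are as in Theorem~\ref{thm:band}.
We fix $s_0$ with
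\[
  \max\{2/p,\ 2\beta-1\}<s_0<s .
\]

\subsection{Magnifying the activation function}

\begin{lemma}\label{lem:zoom}
There are $N_0\in\NN$ and $q\in C_c^\infty(\CC)$, supported in $\{1/2\le|\xi|\le2\}$, such that for
all $L,R\ge1$ there is a function $\tau\in C_c(\CC)$ with the following properties.
\begin{enumerate}
\item[(a)] On $B_R$, the function $\tau$ agrees with an element of $\Sigma^\phi_{1,N_0}$.
\item[(b)] $\|q(D/L)\tau\|_{L^2(B_1)}=1$.
\item[(c)] $\tau=\sum_{j\ge0}\tau_j$ uniformly, where $\tau_j$ is a Schwartz function with spectrum
      in $B_{2^{j+1}L}$ and, for all $y\in\CC$,
      \[
        \|\tau_j\|_{L^2(B_1(y))}\lesssim2^{-js_0}\jb y^3,
        \qquad
        |\tau_j(y)|\lesssim L\,2^{-j(s_0-2/p)}\jb y^3 .
      \]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: A nearly critical exponent.}
Since $\phi$ is not smooth on $U$, there is $t\ge s$ such that $\phi$ is $(t,p)$-regular but not
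$(t+\frac12,p)$-regular on $U$.
Choose $\chi\in C_c^\infty(U)$ for which $2^{l(t+1/2)}\|P_l(\chi\phi)\|_{L^p}$ is unbounded, and
$\chi_1\in C_c^\infty(U)$ with $\chi_1=1$ near $\supp\chi$.
Put $v:=\chi_1\phi$ and $v_l:=P_lv$, so that $\|v_l\|_{L^p}\lesssim2^{-lt}$.
We have the commutator estimate
\begin{equation}\label{eq:comm}
  \|P_l(\chi v)-\chi v_l\|_{L^p}\lesssim2^{-l(t+1)} .
\end{equation}
To see this, expand $v=\sum_{l'}v_{l'}$.
For $|l'-l|\le2$, use that the commutator of $P_l$ and $\chi$ has norm $\lesssim2^{-l}$ on $L^p$.
For $|l'-l|>2$, we have $P_lv_{l'}=0$, and
$\|P_l(\chi v_{l'})\|_{L^p}\lesssim2^{-A\max\{l,l'\}}$ because only the frequencies
$\gtrsim2^{\max\{l,l'\}}$ of $\chi$ contribute.

Now fix $L$ and define
\[
  \rho_l:=L2^{-l},\qquad a_l:=[v_l]_{\rho_l},\qquad\gamma_l:=\|\chi a_l\|_{L^p}.
\]
As $p\ge2$, we have $\|a_l\|_{L^p}\lesssim\|v_l\|_{L^p}\lesssim2^{-lt}$.
Since $\chi$ is Lipschitz continuous, it follows that
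\begin{equation}\label{eq:shift}
  \|\chi\cdot a_l(\cdot+h)\|_{L^p}\lesssim\gamma_l+|h|\,2^{-lt}\qquad(h\in\CC).
\end{equation}
Lemma~\ref{lem:bl}(i), \eqref{eq:shift} and \eqref{eq:comm} give
$\|P_l(\chi\phi)\|_{L^p}\lesssim L\gamma_l+L^22^{-l(t+1)}$.
Hence $\gamma_l\ge2^{-l(t+1/2)}$ for infinitely many $l$.

\emph{Step 2: Choice of the scale.}
Fix $s_1\in(s_0,s)$ and let $W(j):=\min\{2^{js_1},2^{j(t+1)}\}$ for $j\in\ZZ$.
Then $W(j+j')\ge W(j)W(j')$ and $W(j)\le2^{j(t+1/2)}$.
Take $l_0$ with $\gamma_{l_0}\ge2^{-l_0(t+1/2)}$.
Since $2^{ls_1}\gamma_l\to0$, the sequence $W(l-l_0)\gamma_l$, $l\ge0$, attains its maximum at some
index $J$. The two properties of $W$ yield
\begin{equation}\label{eq:peak}
  \gamma_{J+j}\le\gamma_J/W(j)\quad(j\ge-J),\qquad\gamma_J\ge2^{-J(t+1/2)} .
\end{equation}
Moreover, $2^{-l_0(t+1/2)}\le2^{(J-l_0)(t+1)}\gamma_J\lesssim2^{J-l_0(t+1)}$, so
$2^J\gtrsim2^{l_0/2}$.
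Thus \eqref{eq:peak} holds for arbitrarily large $J$. We take $J\ge1$ with $2^{J/2}\ge L$.

\emph{Step 3: Choice of the point.}
For $j\ge-J$, put $h_j:=\min\{1,2^{-j}\}$ and
\[
  X_j(x):=\Big(\sum_{\nu\in\GG}h_j^2\,\jb{h_j\nu}^{-3p}\,a_{J+j}(x+\rho_{J+j}\nu)^p\Big)^{1/p}.
\]
For $p=\infty$ this is to be read as $\sup_\nu\jb{h_j\nu}^{-3}a_{J+j}(x+\rho_{J+j}\nu)$, and the
sums of $p$-th powers below are modified in the same way.
By the choice of $J$,
\[
  \rho_{J+j}|\nu|\,2^{-(J+j)t}
  \le|h_j\nu|\,L2^{-J(t+1)}/W(j)\le|h_j\nu|\,\gamma_J/W(j).
\]
Since $\sum_\nu h_j^2\jb{h_j\nu}^{-4}\lesssim1$, we obtain
$\|\chi X_j\|_{L^p}\lesssim\gamma_J/W(j)$ from \eqref{eq:shift} and \eqref{eq:peak}.
Consequently,
\[
  X:=\sum_{j\ge0}2^{js_0}X_j+\sum_{-J\le j<0}2^{j(t+2)}X_j
  \qquad\text{satisfies}\qquad
  \|\chi X\|_{L^p}\lesssim\gamma_J=\|\chi a_J\|_{L^p}.
\]
As $\gamma_J>0$, there is a point $x\in\supp\chi$ with $a_J(x)>0$ and $X(x)\lesssim a_J(x)$.

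\emph{Step 4: Rescaling.}
Define
\[
  V(y):=\frac{v(x+\rho_Jy)}{a_J(x)},\qquad V_j(y):=\frac{v_{J+j}(x+\rho_Jy)}{a_J(x)}\quad(j\ge-J).
\]
Then $V=\sum_jV_j$ uniformly, because $t>2/p$.
The spectrum of $V_j$ lies in $B_{2^{j+1}L}$, and $\|V_0\|_{L^2(B_1)}=1$.
Let
\[
  Tg(y):=4g(y)-\sum_{\epsilon\in\{\pm1,\pm i\}}g(y+\epsilon/L),
\]
fix $r\in\NN$ with $2r\ge t+4$, and set
\[
  \tau:=T^rV,\qquad\tau_0:=\sum_{-J\le j\le0}T^rV_j,\qquad\tau_j:=T^rV_j\quad(j\ge1).
\]
If $J$ is large enough, the values of $\tau$ on $B_R$ involve $v$ only at points where
$\chi_1=1$. This gives (a) with $N_0=(2r+1)^2$.
The symbol of $T$ is $d(\xi/L)$, where $d(\xi)=4-2\cos(\RE\xi)-2\cos(\IM\xi)$ is positive for
$0<|\xi|\le2$.
With $q:=(\varphi-\varphi(2\,\cdot))/d^{\,r}$ we have $q(D/L)\tau=V_0$, which gives (b).

For (c), consider the numbers
\[
  b_{j,\nu}:=[V_j]_{2^{-j}}(2^{-j}\nu)=a_{J+j}(x+\rho_{J+j}\nu)/a_J(x).
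\]
Let $j\ge0$. By Step 3,
$\sum_\nu4^{-j}\jb{2^{-j}\nu}^{-3p}b_{j,\nu}^p\lesssim2^{-js_0p}$.
H\"older's inequality therefore gives
\[
  \|V_j\|_{L^2(B_1(y))}^2\le\sum_{|2^{-j}\nu-y|\le2}4^{-j}b_{j,\nu}^2\lesssim2^{-2js_0}\jb y^6 .
\]
Keeping one term of the sum shows $b_{j,\nu}\lesssim2^{-j(s_0-2/p)}\jb{2^{-j}\nu}^3$.
Lemma~\ref{lem:bl}(i), with $\rho=2^{-j}$ and $\Lambda=2^jL$, turns this into
$|V_j(y)|\lesssim L2^{-j(s_0-2/p)}\jb y^3$.
Both bounds pass to $T^rV_j$.

Let $j<0$. By Step 3, $b_{j,\nu}\lesssim2^{-j(t+2)}\jb\nu^3$.
The function $T^rV_j$ is a fixed linear combination of averages of translates, by at most $r$, of
the functions $L^{-2r}\partial^\alpha V_j$ with $|\alpha|=2r$.
By Lemma~\ref{lem:bl}(ii),
\[
  \|T^rV_j\|_{L^2(B_1(y))}\le2^{-j}\,[T^rV_j]_{2^{-j}}(y)
  \lesssim2^{-j}\,2^{2rj}\,2^{-j(t+2)}\jb y^3\le2^j\jb y^3 .
\]
Summing over $j\le0$ gives the first bound for $\tau_0$.
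The second follows from Lemma~\ref{lem:bl}(i) with $\rho=1$ and $\Lambda=L$.
\end{proof}

\subsection{Reduction to one complex variable}

We write $z=(z_1,z')\in\CC\times\CC^{n-1}$ and define
\[
  Z_L:=\Big\{\zeta\in\GG:\ \frac L{2\sqrt n}\le|\zeta|\le2L\Big\},\qquad
  \Theta:=\Big\{\theta\in\frac1{4L}\GG^{n-1}:\ \max_l|\theta_l|\le2\Big\},
\]
as well as $u_\theta(z):=z_1+\theta^Tz'$.
Then $\#\Theta\lesssim L^{2n-2}$, and $|u_\theta|\le3n$ on $\Omega_n$ for $\theta\in\Theta$.
For $n=1$, the set $\Theta$ has one element and $u_\theta(z)=z$.

\begin{lemma}\label{lem:dir}
Let $F$ be a trigonometric polynomial on $\CC^n$ with $\|F\|_{\ell^2}\le1$, all of whose
frequencies $\xi$ satisfy $\xi_1\in Z_L$ and $|\xi_1|=\max_l|\xi_l|$.
Then there are trigonometric polynomials $g_\theta$ on $\CC$ with frequencies in $Z_L$ such that
\[
  \sum_{\theta\in\Theta}\|g_\theta\|_{\ell^2}^2\lesssim1,\qquad
  \Big\|F-\sum_{\theta\in\Theta}g_\theta\circ u_\theta\Big\|_{L^\infty(\Omega_n)}\lesssim L^{-A}.
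\]
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Write $F(z)=\sum_{\zeta\in Z_L}e_\zeta(z_1)F^\zeta(z')$.
Fix $\kappa\in C_c^\infty(B_2^{\,n-1})$ with $\kappa=1$ on $\Omega_{n-1}$.
For $\zeta\in Z_L$, the functions $e_{\zeta\overline\theta}$, $\theta\in(4L)^{-1}\GG^{n-1}$, form
the Fourier basis of a product of centered squares of side length $8\pi L/|\zeta|\ge4\pi$.
This product contains $\supp\kappa$. Hence
\[
  F^\zeta=\sum_{\theta\in(4L)^{-1}\GG^{n-1}}\alpha_{\zeta,\theta}\,e_{\zeta\overline\theta}
  \quad\text{on }\Omega_{n-1},\qquad
  \sum_\theta|\alpha_{\zeta,\theta}|^2\lesssim\|F^\zeta\|_{\ell^2}^2,
\]
where the $\alpha_{\zeta,\theta}$ are the Fourier coefficients of $\kappa F^\zeta$.
If $\theta\notin\Theta$, then each frequency $\xi'$ of $F^\zeta$ satisfies
$|\zeta\overline\theta-\xi'|\ge|\zeta|(\max_l|\theta_l|-1)\gtrsim L|\theta|$.
The decay of $\widehat\kappa$ gives $|\alpha_{\zeta,\theta}|\lesssim L^n(L|\theta|)^{-A}$.
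As $A$ is arbitrary, all terms with $\theta\notin\Theta$ together contribute $\lesssim L^{-A}$.
Since $e_\zeta(z_1)e_{\zeta\overline\theta}(z')=e_\zeta(u_\theta(z))$, we can take
$g_\theta:=\sum_\zeta\alpha_{\zeta,\theta}e_\zeta$.
\end{proof}

\subsection{An integral representation}

Put $K:=16\sqrt n$, $R_1:=2(3n+1+K)$ and
\[
  Y:=\{(w,b)\in\CC^2:\ K^{-1}\le|w|\le K,\ |b|\le R_1\}.
\]
From now on, $\tau$ is the function from Lemma~\ref{lem:zoom} for $L$ and $R:=K(3n+R_1)$.
The next lemma is a localized form of Calder\'on's reproducing formula.

\begin{lemma}\label{lem:rep}
Let $g$ be a trigonometric polynomial on $\CC$ with frequencies in $Z_L$.
Then there is $c\in C(Y)$ with $\|c\|_{L^2(Y)}\lesssim L\|g\|_{\ell^2}$ and
\[
  \Big|g(u)-\int_Yc(w,b)\,\tau(w(u-b))\,dw\,db\Big|\lesssim L^{-A}\|g\|_{\ell^2}
  \qquad\text{for }|u|\le3n .
\]
\end{lemma}

\begin{proof}
Assume $\|g\|_{\ell^2}=1$.
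Let $h:=1_{B_1}\cdot q(D/L)\tau$, so that $\|h\|_{L^2}=1$, and define
\[
  \Psi(\eta):=(2\pi)^{-2}|\eta|^2q(\eta/L)\,\overline{\widehat h(\eta)} .
\]
By Plancherel's theorem and Lemma~\ref{lem:zoom}(b),
\begin{equation}\label{eq:adm}
  \int_\CC\widehat\tau(\eta)\Psi(\eta)\,|\eta|^{-2}\,d\eta=1 .
\end{equation}
Fix $\kappa\in C_c^\infty(B_{3n+1})$ with $\kappa=1$ on $B_{3n}$.
Fix also a smooth function $\widetilde q$ that is supported in $\{1/(8\sqrt n)\le|\xi|\le4\}$ and
equals $1$ on $\{1/(4\sqrt n)\le|\xi|\le3\}$.
Let $G:=\widetilde q(D/L)(\kappa g)$. Then $\|G\|_{L^2}\lesssim1$.
Moreover, $\|G-\kappa g\|_{L^\infty}\lesssim L^{-A}$, since $\widehat\kappa$ decays rapidly and
$\widetilde q(\cdot/L)=1$ within distance $L/(4\sqrt n)$ of $Z_L$.

For $w\ne0$, define $c(w,\cdot):=\Psi(D/\overline w)G$.
The function $c$ is continuous and vanishes unless $K^{-1}\le|w|\le K$.
The Fourier transform of $u\mapsto\int_\CC c(w,b)\tau(w(u-b))\,db$ is
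\[
  \widehat G(\xi)\,\Psi(\xi/\overline w)\,|w|^{-2}\,\widehat\tau(\xi/\overline w).
\]
We integrate over $w$ and substitute $\eta=\xi/\overline w$, for which
$|w|^{-2}dw=|\eta|^{-2}d\eta$. By \eqref{eq:adm},
\begin{equation}\label{eq:calderon}
  G(u)=\int_\CC\int_\CC c(w,b)\,\tau(w(u-b))\,db\,dw .
\end{equation}
The same substitution gives
$\int|\Psi(\xi/\overline w)|^2dw=|\xi|^2\int|\Psi(\eta)|^2|\eta|^{-4}d\eta\lesssim|\xi|^2$.
Hence $\|c\|_{L^2(\CC^2)}\lesssim L$.

It remains to discard the region $|b|>R_1$. We have $c(w,\cdot)=(\kappa g)*h_w*k_w$, where
\[
  h_w(y):=|w|^2\,\overline{h(-wy)},\qquad
  \widehat{k_w}(\xi):=(2\pi)^{-2}\,|\xi/w|^2\,q\big(\xi/(\overline wL)\big)\,\widetilde q(\xi/L).
\]
For $K^{-1}\le|w|\le K$, the function $(\kappa g)*h_w$ is supported in $B_{R_1/2}$ and has
$L^1$-norm $\lesssim1$, while $|k_w(y)|\lesssim L^4\jb{Ly}^{-A}$.
Thus $|c(w,b)|\lesssim L^4(L|b|)^{-A}$ for $|b|>R_1$.
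Since $|\tau(y)|\lesssim L\jb y^3$ by Lemma~\ref{lem:zoom}(c) and $A$ is arbitrary, this region
contributes $\lesssim L^{-A}$ to \eqref{eq:calderon} when $|u|\le3n$.
\end{proof}

\subsection{Sparsification of a measure}

We use the following form of \cite[Theorem~4]{LM}. It is obtained by taking the starting point $0$
and letting the tolerance in that theorem tend to zero.

\begin{theorem}[Lovett and Meka]\label{thm:LM}
Let $v_1,\dots,v_r\in\RR^d$ and $\lambda_1,\dots,\lambda_r\ge0$ with
$\sum_je^{-\lambda_j^2/16}\le d/16$.
Then there is $x\in[-1,1]^d$ with $|x^Tv_j|\le\lambda_j\|v_j\|_2$ for all $j$, such that at least
$d/2$ coordinates of $x$ are $\pm1$.
\end{theorem}

We write $\mu(h):=\int h\,d\mu$.

\begin{lemma}\label{lem:sparse}
Let $\mu$ be a Borel probability measure on a compact metric space $X$, and let $M\ge100$.
Let $\mathcal V\subset C(X;\RR)$ have at most $M/200$ elements.
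Let $\mathcal H$ be a countable family in $C(X;\RR)$, with numbers $\lambda_h\ge0$ such that
$\sum_{h\in\mathcal H}e^{-\lambda_h^2/16}\le M/200$.
Then there is a probability measure $\mu'$, supported on at most $M$ points, such that
$\mu'(v)=\mu(v)$ for $v\in\mathcal V$ and
\[
  |\mu'(h)-\mu(h)|\le C\Big(\frac{\lambda_h\|h\|_{L^2(\mu)}}{\sqrt M}
  +\frac{\lambda_h^2\|h\|_\infty}M\Big)\qquad\text{for }h\in\mathcal H .
\]
Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The probability measures supported on at most $M$ points form a weakly compact set, so we may
assume that $\mathcal H$ is finite.
By Carath\'eodory's theorem, we may then replace $\mu$ by a finitely supported probability measure
with the same integrals of all $v$, $h$ and $h^2$.

Suppose that a probability measure $\mu_1$ is supported on exactly $Q>M$ points.
Let $S$ consist of the $\lceil Q/2\rceil$ lightest ones. Each of them has mass at most $2/Q$.
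Apply Theorem~\ref{thm:LM} in $\RR^S$ to the vectors
$(\mu_1(\{\omega\})\psi(\omega))_{\omega\in S}$, with threshold $0$ for
$\psi\in\{1\}\cup\mathcal V$ and threshold $\lambda_h$ for $\psi\in\{h,h^2\}$, $h\in\mathcal H$.
This is allowed because $1+3M/200\le M/32$.
Replacing the resulting vector $x$ by $-x$ if necessary, we may assume that at least $Q/8$ of its
coordinates equal $-1$. We extend $x$ by zero outside $S$.

Then $\mu_2:=(1+x)\mu_1$ is a probability measure supported on at most $7Q/8$ points.
It agrees with $\mu_1$ on $\mathcal V$, and
\[
  |\mu_2(h)-\mu_1(h)|\le\lambda_h\sqrt{2/Q}\,\|h\|_{L^2(\mu_1)},\qquad
  \mu_2(h^2)\le\mu_1(h^2)+\lambda_h\sqrt{2/Q}\,\|h\|_\infty\|h\|_{L^2(\mu_1)}.
\]
The second inequality implies
$\|h\|_{L^2(\mu_2)}\le\|h\|_{L^2(\mu_1)}+\lambda_h\|h\|_\infty Q^{-1/2}$.

We start from $\mu$ and repeat this step until at most $M$ points remain.
The numbers $Q^{-1/2}$ that occur have sum at most $16M^{-1/2}$.
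Therefore the $L^2$-norm of $h$ stays below $\|h\|_{L^2(\mu)}+16\lambda_h\|h\|_\infty M^{-1/2}$
throughout. Summing the first inequality over all steps proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:band}}

Let $F$ be as in Lemma~\ref{lem:dir}.
For an integer $j_0\ge0$, let $M':=\lceil C_14^{j_0}L^{2n}\rceil$, where $C_1=C_1(n)\ge100$ is
specified below. We will show that
\begin{equation}\label{eq:goal}
  E_{N_0M'}(F)\lesssim(j_0+1)\,2^{-j_0(1+s_0)}+L^{-A}.
\end{equation}
This implies the theorem. Indeed, let $F$ be as in Theorem~\ref{thm:band} with
$\|F\|_{L^\infty(\CC^n)}\le1$.
Sorting its frequencies by the position of a coordinate of largest modulus splits $F$ into $n$
parts, each of which is as in Lemma~\ref{lem:dir} up to a permutation of the variables.
Choose the largest $j_0$ with $nN_0M'\le M$ and use $1+s_0>2\beta$.
If there is no such $j_0$, then $M\lesssim L^{2n}$ and the bound $E_M(F)\le1$ suffices.

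\emph{Step 1: Writing $F$ as an average.}
Let $\mu_0$ be the uniform probability measure on $X:=\Theta\times Y$.
For $\omega=(\theta,w,b)\in X$, put
\[
  T_\omega(z):=\tau\big(w(u_\theta(z)-b)\big),\qquad
  T_{\omega,j}(z):=\tau_j\big(w(u_\theta(z)-b)\big).
\]
By Lemma~\ref{lem:zoom}(a), $T_\omega$ agrees on $\Omega_n$ with an element of
$\Sigma^\phi_{n,N_0}$.
Let $c_\theta$ be the function that Lemma~\ref{lem:rep} associates with the polynomial $g_\theta$
from Lemma~\ref{lem:dir}. Set $c(\omega):=\#\Theta\cdot\operatorname{vol}(Y)\cdot c_\theta(w,b)$.
Then
\begin{equation}\label{eq:average}
  \Big\|F-\int c(\omega)T_\omega\,d\mu_0(\omega)\Big\|_{L^\infty(\Omega_n)}\lesssim L^{-A},
  \qquad
  \|c\|_{L^2(\mu_0)}^2\lesssim\#\Theta\cdot L^2\lesssim L^{2n}.
\end{equation}
Choose $\Gamma>0$ with $\|c\|_{L^2(\mu_0)}\le\Gamma\lesssim L^n$, and define
\[
  \varrho:=1+|c|^2/\Gamma^2,\qquad Z:=\mu_0(\varrho)\in[1,2],\qquad
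  \mu:=Z^{-1}\varrho\,\mu_0,\qquad\gamma:=Zc/\varrho .
\]
Then $\mu$ is a probability measure, $\gamma$ is continuous, and
\[
  \gamma\,d\mu=c\,d\mu_0,\qquad|\gamma|\le\Gamma,\qquad|\gamma|^2d\mu\le2\Gamma^2d\mu_0 .
\]
Consider the functions $h_{j,z}(\omega):=\gamma(\omega)T_{\omega,j}(z)$ for $z\in\CC^n$.
Lemma~\ref{lem:zoom}(c) gives the following bounds, where for the first one we integrate over $b$
with $\theta$ and $w$ fixed:
\begin{equation}\label{eq:hbounds}
  \|h_{j,z}\|_{L^2(\mu)}\lesssim L^n2^{-js_0}\jb z^3,\qquad
  \|h_{j,z}\|_\infty\lesssim L^{n+1}2^{-j(s_0-2/p)}\jb z^3 .
\end{equation}

\emph{Step 2: Sparsification.}
Let $\Lambda_j:=4K\sqrt n\,2^jL$.
Both $T_{\omega,j}$ and $u\mapsto\tau_j(w(u-b))$ are of the form considered in
Lemma~\ref{lem:bl}(iii) with $\Lambda=\Lambda_j$.
Let $\mathcal V$ consist of the real and imaginary parts of the functions
\[
  (\theta,w,b)\mapsto1_{\theta=\theta_0}\,\gamma(\theta,w,b)\sum_{j\le j_0}\tau_j(w(u-b)),
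  \qquad\theta_0\in\Theta,\quad u\in\Lambda_{j_0}^{-1}\GG\cap B_{3n+1}.
\]
Their number is $\lesssim L^{2n-2}\Lambda_{j_0}^2\lesssim4^{j_0}L^{2n}$.
Let $\mathcal H$ consist of the real and imaginary parts of the $h_{j,y}$ with $j>j_0$ and
$y\in\Lambda_j^{-1}\GG^n$, with thresholds given by
$\lambda_{j,y}^2:=16(2n+1)(j+\ln\jb y)$. Then
\[
  \sum_{j>j_0}\sum_ye^{-\lambda_{j,y}^2/16}
  =\sum_{j>j_0}e^{-(2n+1)j}\sum_y\jb y^{-2n-1}
  \lesssim\sum_{j\ge0}e^{-(2n+1)j}\Lambda_j^{2n}\lesssim L^{2n}.
\]
For $C_1$ large enough, Lemma~\ref{lem:sparse} therefore applies with $M'$ in place of $M$ and
yields a measure $\mu'$.
On $\Omega_n$, the function $\int\gamma T_\omega\,d\mu'$ agrees with a network with $N_0M'$
neurons. By \eqref{eq:average}, it remains to bound
\[
  \int\gamma\,T_\omega\,d(\mu'-\mu)=\sum_{\theta\in\Theta}G_\theta\circ u_\theta+\sum_{j>j_0}H_j
\]
on $\Omega_n$, where
\[
  G_\theta(u):=\int_{\{\theta\}\times Y}\gamma\sum_{j\le j_0}\tau_j(w(u-b))\,d(\mu'-\mu),
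  \qquad H_j(z):=(\mu'-\mu)(h_{j,z}).
\]

\emph{Step 3: Low frequencies.}
By the choice of $\mathcal V$, the function $G_\theta$ vanishes on
$\Lambda_{j_0}^{-1}\GG\cap B_{3n+1}$.
It satisfies $|G_\theta(u)|\lesssim L^{n+1}\jb u^3$ everywhere.
Lemma~\ref{lem:bl}(iii) gives $|G_\theta(u)|\lesssim L^{n+1}\Lambda_{j_0}^{2-A}$ for $|u|\le3n$.
Since $A$ is arbitrary, the sum over $\theta$ is $\lesssim L^{-A}$ on $\Omega_n$.

\emph{Step 4: High frequencies.}
For $j>j_0$ and $y\in\Lambda_j^{-1}\GG^n$, Lemma~\ref{lem:sparse} and \eqref{eq:hbounds} give
\[
  |H_j(y)|\lesssim j\,\jb y^4\Big(2^{-j_0}2^{-js_0}+L^{1-n}\,4^{-j_0}2^{-j(s_0-2/p)}\Big).
\]
By Lemma~\ref{lem:bl}(iii), the same bound without the factor $\jb y^4$ holds on all of
$\Omega_n$. Since $s_0>2/p$, $2/p\le1$ and $n\ge1$, we conclude that
\[
  \sum_{j>j_0}\|H_j\|_{L^\infty(\Omega_n)}
  \lesssim(j_0+1)\big(2^{-j_0(1+s_0)}+2^{-j_0(2+s_0-2/p)}\big)
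  \lesssim(j_0+1)\,2^{-j_0(1+s_0)} .
\]
This proves \eqref{eq:goal}. \qed

\section{Postponed proof of Theorem \ref{thm:main}}\label{app:main}

The second assertion follows from the first, since $C^k(\Omega_n)$ embeds into $C^{k'}(\Omega_n)$
for $k'<k$.
So let $k<n(s+1)$ and $\|f\|_{C^k(\Omega_n)}\le1$, and let $U$ be the open set in the hypothesis.

Suppose first that $\phi$ is smooth on $U$.
By \cite[Theorem~3.1]{GV}, every polynomial of degree at most $N$ in each of the variables
$z_j,\overline{z_j}$ is a uniform limit on $\Omega_n$ of networks with $(4N+1)^{2n}$ neurons.
By Jackson's theorem, some polynomial of this kind is within $\mathcal O(N^{-k})$ of $f$.
This proves the claim in the smooth case.

Now suppose that $\phi$ is not smooth on $U$.
Extend $f$ to a function that is $2\pi$-periodic in each real variable and has $C^k$-norm
$\lesssim1$. Its Littlewood--Paley decomposition is $f=f_0+\sum_{l\ge0}F_l$.
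Here $f_0$ is a constant, and $F_l$ is a trigonometric polynomial with frequencies in
$\{2^{l-1}\le|\xi|\le2^{l+1}\}$ and $\|F_l\|_{L^\infty}\lesssim2^{-lk}$.
Since $\phi\not\equiv0$, the constant $f_0$ is represented by one neuron.

Choose $\beta<(s+1)/2$ and $\delta\in(0,1)$ such that
\[
  k':=\beta\big(2n(1-\delta)-\delta\big)>k,\qquad\beta>0 .
\]
Let $N\in\NN$. For $0\le l\le N$, put
\[
  M_l:=\big\lceil2^{2nN-\delta(N-l)}\big\rceil,\qquad l':=\max\{l,\lceil\delta N\rceil\},
  \qquad\widetilde F_l(z):=F_l(2^{l'-l}z).
\]
A network approximating $\widetilde F_l$ on $\Omega_n$ yields, by dilation, a network approximating
$F_l$ on $2^{l'-l}\Omega_n\supseteq\Omega_n$. Thus $E_{M_l}(F_l)\le E_{M_l}(\widetilde F_l)$.
We apply Theorem~\ref{thm:band} to $\widetilde F_l$ with $L=2^{l'}$ and $A=k/\delta$.
Since $N-l'\ge(1-\delta)(N-l)-1$, this gives
\[
  E_{M_l}(F_l)\lesssim2^{-lk}\big(2^{-(N-l)k'}+2^{-Nk}\big).
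\]
The sum of these errors over $0\le l\le N$ is $\lesssim2^{-Nk}$, and so is
$\sum_{l>N}\|F_l\|_{L^\infty}$.
The total number of neurons is $1+\sum_{l\le N}M_l\le C2^{2nN}$.
Given $m$, we take the largest $N$ with $C2^{2nN}\le m$ and obtain $E_m(f)\lesssim m^{-k/(2n)}$.
For the finitely many $m$ without such an $N$, we use $E_m(f)\le1$. \qed

\section{Postponed proofs for the optimality results}\label{app:lower}

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\wirtq:=\frac12(\partial_x+i\partial_y)$.
The function $\phi$ is continuous on $\CC$ and smooth on $\CC\setminus\{0\}$.
In the sense of distributions, $\wirtq^{\,s}\phi=s!/z$ and $\wirtq^{\,s+1}\phi=s!\,\pi\delta_0$.
In particular, $\phi$ is not smooth at $0$ and hence not polyharmonic on $\CC$.
If $\chi\in C_c^\infty(\CC)$ equals $1$ near $0$, then $\wirtq^{\,s+1}(\chi\phi)$ is a finite
measure, so the Fourier transform of $\chi\phi$ is $\mathcal O(|\xi|^{-s-1})$.
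This gives $\|P_l(\chi\phi)\|_{L^2}\lesssim2^{-ls}$ and
$\|P_l(\chi\phi)\|_{L^\infty}\lesssim2^{-l(s-1)}$.
Besov spaces are invariant under multiplication by test functions, so both regularity claims
follow.

Let $g\in\Sigma^\phi_{n,m}$. By restricting to the points $(u,0,\dots,0)$, we may assume $n=1$.
Each neuron is either constant or singular at exactly one point.
Outside a set of at most $m$ points, $g$ is therefore smooth and $\wirtq^{\,s+1}g=0$.
Divide $\Omega_1$ into $(\lfloor\sqrt m\rfloor+1)^2>m$ equal squares of side length $h$.
One of them, with lower left corner $u_0$, has no exceptional point in its interior.
Fix $\psi\in C_c^\infty((0,1)+i(0,1))$ with integral $1$ and put
$\psi_h:=\psi((\cdot-u_0)/h)$. Integration by parts gives
\[
  (s+1)!\,h^2=\Big|\int\psi_h\,\wirtq^{\,s+1}(f-g)\Big|
  \le h^{1-s}\,\|\wirtq^{\,s+1}\psi\|_{L^1}\,\|f-g\|_{L^\infty(\Omega_1)} .
\]
Since $h\ge m^{-1/2}$, the claim follows. \qed

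\subsection{Proof of Theorem \ref{thm:slow}}

In this subsection, a pair $\theta=(a,b)\in\RR^2$ is identified with the affine map
$\theta(x)=ax+b$, and $|\theta|:=|a|+|b|$.
For $K\in\NN$, define
\[
  P(t):=\frac{e^{t^2}-1}{e-1},\qquad S_K(t):=1_{[0,1]}(t)\,\sin(\pi KP(t)).
\]
The function $S_K$ is $10K$-Lipschitz on $\RR$.

\begin{lemma}\label{lem:align}
Let $l\in\NN$ and $\delta,\eta\in(0,1)$. For all sufficiently large $K$, the following holds.
Let $J\subseteq[-1,1]$ be a closed interval of length $\delta$.
Let $\theta_j=(a_j,b_j)$, $1\le j\le r\le l$, map $J$ into $[0,1]$, with $|a_j|\ge\delta$ and
$|\theta_j-\theta_{j'}|\ge\delta$ for $j\ne j'$.
Then for all $y_1,\dots,y_r\in[-1,1]$ there is $x\in J$ with
$|S_K(\theta_j(x))-y_j|\le\eta$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples for a sequence $K\to\infty$.
The admissible data form a compact set. After passing to a subsequence, $r$ is therefore constant,
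and the intervals, the maps $\theta_j$ and the numbers $y_j$ converge to admissible data.

For the limiting maps, the polynomials $\theta_j^2$ are not constant.
Nor are the differences $\theta_j^2-\theta_{j'}^2$ for $j\ne j'$. Indeed, a constant difference
would force $\theta_j=\pm\theta_{j'}$, whereas the maps are distinct, non-constant, and
non-negative on a common interval.
Comparing growth at infinity shows that $1,e^{\theta_1^2},\dots,e^{\theta_r^2}$ are linearly
independent.

Fix $\nu\in\ZZ^r\setminus\{0\}$. Along our sequence, the functions $\sum_j\nu_jP\circ\theta_j$
thus converge in $C^2([-1,1])$ to a non-constant analytic function.
Integrating by parts outside small neighborhoods of its finitely many critical points in $[-1,1]$,
we obtain
\[
  \int_J\exp\Big(i\pi K\sum_j\nu_jP(\theta_j(x))\Big)\,dx\longrightarrow0 .
\]
By Weyl's criterion, the vector $(\pi KP(\theta_j(x)))_{j\le r}$, with $x$ uniform in $J$, becomes
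equidistributed modulo $2\pi$.
For large $K$ it hence meets the non-empty open set on which each sine is within $\eta/2$ of the
limit of $y_j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
\emph{Step 1: The activation function.}
Choose a strictly decreasing null sequence $(t_l)$ with $t_1=1$ and $t_{100m^2}\ge\sqrt{\eps_m}$
for all large $m$.
Put $T_1:=1$ and $T_{l+1}:=\max\{t_{l+1},\frac l{l+1}T_l\}$.
Then $T_l\ge t_l$, and $T_l=\max_{j\le l}jt_j/l$ decreases strictly to $0$.
The numbers $\alpha_l:=T_l-T_{l+1}$ satisfy
\[
  0<\alpha_l\le T_l/l,\qquad\sum_{j\ge l}\alpha_j=T_l .
\]
Set $\eta_l:=\alpha_{l+1}/100$ and $\delta_1:=1/2$.
Given $\delta_l$, choose an integer $K_l\ge1/\delta_l$ for which Lemma~\ref{lem:align} holds with
the parameters $l,\delta_l,\eta_l$, and put
\[
  \psi_l:=S_{K_l},\qquad\Lambda_l:=10K_l,\qquad\delta_{l+1}:=\frac{\eta_l}{l\Lambda_l}.
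\]
Then $\delta_{l+1}<\delta_l$ and $\Lambda_l\le\eta_l\Lambda_{l+1}/l$. Define
\[
  \psi:=\sum_{l\ge1}\alpha_l\psi_l,\qquad\phi(z):=\psi(\RE z).
\]
The function $\psi$ is continuous with compact support.
It is not zero, since the $\psi_l$ are orthogonal with respect to $P'(t)\,dt$ on $[0,1]$.
As $\phi$ vanishes on a half-plane, it is not real-analytic and hence not polyharmonic.

Consider a network with $m$ neurons that approximates $z_1$ on $\Omega_n$ with error at most
$\eps$. Restricting it to the points $(x,0,\dots,0)$ with $x$ real and taking real parts, we obtain
\[
  g(x)=\sum_{j=1}^mc_j\,\psi(\theta_j(x)),\qquad c_j\in\RR,\quad\theta_j=(a_j,b_j)\in\RR^2,
\]
with $|g(x)-x|\le\eps$ on $[-1,1]$.
Let $l_0:=100m^2$. It suffices to prove $\eps\ge T_{l_0}/11$, because
$T_{l_0}/11\ge\sqrt{\eps_m}/11\ge\eps_m$ for large $m$.

\emph{Step 2: A family of seminorms.}
There are at most $2m$ points at which a non-constant $\theta_j$ takes the value $0$ or $1$.
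Some subinterval of $[1/2,1]$ of length $1/(6m)$ has none of them in its interior.
Let $\mathcal I$ be the set of those $j$ for which $\theta_j$ maps this subinterval into $[0,1]$.
Then $|a_j|\le6m$ for $j\in\mathcal I$. For $j\notin\mathcal I$, all functions
$\psi_l\circ\theta_j$ vanish on the subinterval.
Inside it, fix a closed interval $I$ of length $\delta_{l_0}<1/(6m)$.

Let $\mathcal U_l$ be the set of $\Lambda_l$-Lipschitz functions $u:\RR^2\to[-1,1]$ that vanish on
the line $\{a=0\}$. Put
\[
  N_l:=\max_{u\in\mathcal U_l}\sum_{j\in\mathcal I}c_ju(\theta_j),\qquad
  S:=\sum_{l\ge l_0}\alpha_lN_l .
\]
The maximum exists by the Arzel\`a--Ascoli theorem.
The sequence $(N_l)$ is non-negative, non-decreasing and bounded. By monotonicity,
\begin{equation}\label{eq:mono}
  \sum_{l\ge1}\alpha_lN_l\le\frac S{T_{l_0}},\qquad
  \alpha_lN_l\le\frac{\alpha_l}{T_l}\,S\le\frac S{l_0}\quad(l\ge l_0).
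\end{equation}
We will repeatedly use the following observation.
Let $\lambda>0$, and let $v:\RR^2\to\RR$ be $\lambda\Lambda_l$-Lipschitz, vanish on $\{a=0\}$, and
satisfy $|v(\theta_j)|\le\lambda$ for $j\in\mathcal I$.
Truncating $\pm v/\lambda$ to $[-1,1]$ gives elements of $\mathcal U_l$, and so
\begin{equation}\label{eq:trunc}
  \Big|\sum_{j\in\mathcal I}c_jv(\theta_j)\Big|\le\lambda N_l .
\end{equation}
Define $\mathcal I'$, $I'$, $N_l'$ and $S'$ in the same way, starting from $[-1,-1/2]$.

\emph{Step 3: The increment over a long distance.}
Fix $x\in I$, $x'\in I'$ and $l\ge1$.
Let $v(\theta):=\psi_l(\theta(x))$ and $v'(\theta):=\psi_l(\theta(x'))$, and let $\kappa$ be the
pointwise median of $v$, $v'$ and $0$.
The function $v-\kappa$ is $2\Lambda_l$-Lipschitz and bounded by $1$.
It vanishes where $v=v'$, in particular on $\{a=0\}$.
It also vanishes where $v=0$, in particular at $\theta_j$ for $j\notin\mathcal I$.
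The analogous statements hold for $v'-\kappa$ and $\mathcal I'$.
Writing $v-v'=(v-\kappa)-(v'-\kappa)$, we infer from \eqref{eq:trunc} that
$|\sum_{j=1}^mc_j(v-v')(\theta_j)|\le2(N_l+N_l')$.
We sum over $l$ with the weights $\alpha_l$ and use \eqref{eq:mono}. This yields
\begin{equation}\label{eq:long}
  1-2\eps\le|g(x)-g(x')|\le2(S+S')/T_{l_0}.
\end{equation}

\emph{Step 4: The increment over a short distance.}
Call $l\ge l_0$ \emph{good} if none of the numbers $|a_j|$ and $|\theta_j-\theta_{j'}|$, with
$j,j'\in\mathcal I$, lies in $(\delta_{l+1},\delta_l)$, and \emph{bad} otherwise.
These intervals are disjoint, so there are at most $m+\binom m2\le m^2$ bad levels.

For each choice of sign, we construct nested closed intervals $J_l^\pm$ of length $\delta_l$,
starting with $J^\pm_{l_0}:=I$.
If $l$ is bad, $J^\pm_{l+1}\subseteq J_l^\pm$ is arbitrary.
If $l$ is good, let $u_l\in\mathcal U_l$ attain $N_l$.
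Call $j\in\mathcal I$ \emph{fast} if $|a_j|\ge\delta_l$, and select a maximal
$\delta_l$-separated subset of the $\theta_j$ with $j$ fast.
Lemma~\ref{lem:align} provides a point $x\in J_l^\pm$ with
$|\psi_l(\theta_j(x))\mp u_l(\theta_j)|\le\eta_l$ for all selected $\theta_j$.
We choose $J^\pm_{l+1}\subseteq J^\pm_l$ containing this point.

Let $x^\pm\in I$ be the common point of all $J_l^\pm$, and put
\[
  v_l(\theta):=\psi_l(\theta(x^+))-\psi_l(\theta(x^-)),\qquad
  D_l:=\sum_{j\in\mathcal I}c_jv_l(\theta_j).
\]
Then $g(x^+)-g(x^-)=\sum_l\alpha_lD_l$.
Each $v_l$ is $2\Lambda_l$-Lipschitz and vanishes on $\{a=0\}$. We distinguish three cases.
\begin{itemize}
\item Let $l$ be good. If $j$ is fast, then $\theta_j$ is within $\delta_{l+1}$ of a selected map.
      Therefore
      \[
        |\psi_l(\theta_j(x^\pm))\mp u_l(\theta_j)|
        \le\eta_l+(6m+2)\Lambda_l\delta_{l+1}\le2\eta_l .
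      \]
      If $j\in\mathcal I$ is not fast, then $|a_j|\le\delta_{l+1}$, so $|v_l(\theta_j)|$ and
      $|u_l(\theta_j)|$ are at most $\Lambda_l\delta_{l+1}\le\eta_l$.
      In both cases $|(v_l-2u_l)(\theta_j)|\le4\eta_l$.
      The function $v_l-2u_l$ has Lipschitz constant at most
      $4\Lambda_l\le4\eta_l\Lambda_{l+1}$. By \eqref{eq:trunc},
      \[
        D_l\ge2N_l-4\eta_lN_{l+1}\ge2N_l-4S/100 .
      \]
\item Let $l$ be bad. Then \eqref{eq:trunc} gives $D_l\ge-2N_l$.
      By \eqref{eq:mono}, the sum of $\alpha_lN_l$ over all bad $l$ is at most $S/100$.
\item Let $l<l_0$. Then $|v_l(\theta_j)|\le6m\Lambda_{l_0-1}\delta_{l_0}\le\eta_{l_0-1}$ for
      $j\in\mathcal I$, and $2\Lambda_l\le\eta_{l_0-1}\Lambda_{l_0}$.
      By \eqref{eq:trunc}, $D_l\ge-\eta_{l_0-1}N_{l_0}\ge-S/100$.
\end{itemize}
Since $\sum_l\alpha_l=1$, we obtain
\[
  g(x^+)-g(x^-)\ge2S-\frac{4S}{100}-\frac{4S}{100}-\frac S{100}\ge S .
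\]
On the other hand, $g(x^+)-g(x^-)\le\delta_{l_0}+2\eps$ and
$\delta_{l_0}\le\eta_{l_0-1}\le T_{l_0}/100$.
Thus $S\le T_{l_0}/100+2\eps$, and the same bound holds for $S'$.
Inserting this into \eqref{eq:long} gives $1-2\eps\le0.04+8\eps/T_{l_0}$.
Since $T_{l_0}\le1$, it follows that $\eps\ge T_{l_0}/11$.
\end{proof}

\end{document}
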